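\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Injectivity of the exponential map at a cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53B21, 35F21, 37C10}

\begin{abstract}
We ask when the geodesics issuing from a cusp of order $k$ foliate a punctured neighborhood of it. The leading terms of the metric determine a number $\sigma\in[0,\infty]$, defined by a discounted Hamilton--Jacobi equation on the link. For surfaces we obtain a complete classification, with no non-degeneracy hypothesis. The exponential map is a homeomorphism for all choices of the higher order terms if $\sigma<k$, for some but not all if $k\le\sigma<\infty$, and for none if $\sigma=\infty$. In every dimension it is a homeomorphism if $\sigma<k-\frac12$ and is not injective if $\sigma=\infty$. From dimension four on, the constant $k-\frac12$ cannot be increased. We also give a pointwise criterion which extends the homeomorphism theorem of Grandjean and Grieser to all dimensions, removes its Morse and non-resonance assumptions, and includes the threshold value.
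\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The geodesics issuing from a point of a Riemannian manifold cover a small punctured neighborhood exactly once. By a theorem of Melrose and Wunsch \cite{MW}, the same holds at the tip of a cone. Grandjean and Grieser \cite{GG} discovered that at the tip of a cusp it may hold or fail. The purpose of this paper is to locate the dividing line.

We work in the setting of \cite{GG}. Let $M$ be a manifold of dimension at least two with compact connected boundary $Y$ and boundary defining function $r$, and fix an integer $k\ge2$. A \emph{cuspidal metric} of order $k$ is a Riemannian metric on the interior which near $Y$ has the form
\begin{equation}\label{metric}
g=\bigl(1-k(k-1)r^{2k-2}S+O(r^{2k-1})\bigr)dr^2+r^{2k}\tilde h .
\end{equation}
All coefficients are smooth up to $Y$, $S$ is a function on $Y$, and the symmetric tensor $\tilde h$ restricts to a Riemannian metric $h$ on $Y$. We call $(h,S)$, with $S$ taken modulo constants, the \emph{boundary data}. They are invariants of $g$ \cite[Lemma 2.2]{GG}.

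Let $\cG$ be the set of unit speed geodesics which start at the boundary, meaning that $r\to0$ at their initial end. Let $d$ be the distance to $Y$. We will see in Proposition \ref{prop:exp} that $\cG$ is a compact space and that, for small $\tau_0$, the \emph{exponential map}
\[
\exp_Y:\cG\times(0,\tau_0)\to\{0<d<\tau_0\},\qquad(\gamma,\tau)\mapsto\gamma(\tau),
\]
is continuous and onto. We call $g$ \emph{regular} if $\exp_Y$ is injective for some $\tau_0>0$. In that case $\cG$ is homeomorphic to $Y$, and $\exp_Y$ is a homeomorphism for small $\tau_0$.

Put $a_k=(2k-1)^2/(2k(k-1))$. It is proved in \cite[Theorems 1.2, 1.4, 1.5]{GG} that $g$ is regular if $S$ is constant, and that the following holds if $M$ is a surface and $S$ is a Morse function of the arc length: $g$ is regular if $S''<a_k$ everywhere and $S''\ne2$ at all minima, and $g$ is not regular if $S''>a_k$ at some minimum.

Our results involve a global invariant of the boundary data. Set
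\[
N=2k-1,\qquad V=\tfrac12k(k-1)S,\qquad \Crit=\{dV=0\}\subset Y,
\]
and consider on $(Y,h)$ the equation
\begin{equation}\label{HJ}
Nu+\tfrac12|du|^2+V=0 .
\end{equation}
It has at most one $C^1$ solution, as one sees at the extrema of the difference of two solutions. We call a solution \emph{admissible} if $du$ is Lipschitz and vanishes on $\Crit$. If there is an admissible solution, let $\Phi_t$ be the flow of $\nabla u$ and define
\[
\sigma=\lim_{t\to\infty}\frac1t\log\Lip(\Phi_{-t})\in[0,\infty).
\]
The limit exists by subadditivity; it is the strongest rate of contraction of the flow. If there is no admissible solution, put $\sigma=\infty$.

Our first theorem settles the case of surfaces. Here and below $S$ is an arbitrary smooth function.

\begin{theorem}\label{thm:surf}
Let $\dim M=2$, and consider all cuspidal metrics of order $k$ with given boundary data.
\begin{enumerate}
\item[(a)] If $\sigma<k$, all of them are regular.
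\item[(b)] If $k\le\sigma<\infty$, some of them are regular and some are not.
\item[(c)] If $\sigma=\infty$, none of them is regular.
\end{enumerate}
\end{theorem}

For surfaces $\sigma$ can be read off from an ordinary differential equation. Call the components $I$ of $Y\setminus\Crit$ \emph{arcs}. A \emph{front} on $I$ is a diffeomorphism $\vp:\R\to I$ solving
\begin{equation}\label{front}
\ddot\vp+N\dot\vp+V'(\vp)=0 .
\end{equation}
By Lemma \ref{lem:fronts}, $\sigma<\infty$ if and only if every arc carries a front. Then $\sigma$ is the largest of the exponential rates $\ell_I$ at which the fronts converge as $t\to+\infty$. Each rate solves $\ell(N-\ell)=V''$ at the limit point. So case (b) occurs exactly when all fronts exist and one of them arrives, with the larger of the two possible rates, at a point where $S''\le2$. This happens already for trigonometric polynomials $S$ which are Morse functions (Section \ref{sec:ex}). In particular, the boundary data do not always determine whether $\exp_Y$ is injective.

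In higher dimensions the threshold is different.

\begin{theorem}\label{thm:gen}
Let $g$ be a cuspidal metric of order $k$, in any dimension.
\begin{enumerate}
\item[(a)] If $\sigma<k-\frac12$, then $g$ is regular.
\item[(b)] If $g$ is regular, then $\sigma<\infty$ and $d=r+r^{2k-1}u+O(r^{2k})$.
\item[(c)] The constant in \textup{(a)} is optimal in each dimension $\ge4$: for every $\nu>0$ there is a non-regular cuspidal metric of order $k$ with $\sigma\le k-\frac12+\nu$.
\end{enumerate}
\end{theorem}

The next criterion can be checked without solving \eqref{HJ}.

\begin{theorem}\label{thm:explicit}
Let $g$ be a cuspidal metric of order $k$, in any dimension. Let $\kappa\ge0$ be a continuous function on $Y$ bounding the sectional curvatures of $h$ from above. If
\begin{equation}\label{explicit}
\Hess S+2\kappa\,(\max S-S)\,h\le a_k\,h ,
\end{equation}
then $g$ is regular. If $\Hess S$ has an eigenvalue greater than $a_k$ at some critical point, then $g$ is not regular.
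\end{theorem}

For surfaces one may take $\kappa=0$, and \eqref{explicit} reads $S''\le a_k$. This confirms the expectation stated in \cite{GG} that their condition $S''\neq2$ is superfluous. The Morse condition and the strictness of the inequality are superfluous too. In higher dimensions the curvature term cannot be omitted (Section \ref{sec:ex}).

For $\dim M\ge3$ we do not classify the data with $k-\frac12\le\sigma<\infty$. In particular we leave open whether $\sigma=k-\frac12$ implies regularity, and whether $\sigma<k$ does so in dimension three.

\subsection*{Main ideas, outline of the proofs}
With the rescaling of \cite{GG} and the time $t=\log r$, the geodesic equations describe damped motion in the potential $V$, up to errors $O(e^t)$. If $g$ is regular, all geodesics from the boundary minimize. This forces a uniform $C^{1,1}$ bound on $(d-r)/r^N$, and the limit of this function solves \eqref{HJ}.

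Conversely, we transport a Lagrangian graph by the geodesic flow, starting at an arbitrarily early time, and prevent it from folding by a subsolution $B$ of the Riccati equation. No linearization at critical points is needed. Where the flow contracts at rate $\ell$, deviations from $B$ grow like $e^{(2\ell-N)t}$. They stay of the size $e^t$ of the errors if $2\ell-N<1$, that is, if $\ell<k$. This argument needs $B$ to be Lipschitz. On a circle such a $B$ exists whenever $\sigma<k$; the example behind Theorem \ref{thm:gen}(c) shows that on a three-torus it need not.

\subsection*{Structure of the paper}
Section \ref{sec:eq} sets up the geodesic equations and the exponential map. Section \ref{sec:dist} proves Theorem \ref{thm:gen}(b). Section \ref{sec:bar} contains the barrier argument and proves Theorems \ref{thm:gen}(a) and \ref{thm:explicit}. Section \ref{sec:surf} treats surfaces. Section \ref{sec:ex} gives examples and proves Theorem \ref{thm:gen}(c).

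\subsection*{Further related work}
Grieser and Lye \cite{GL1,GL2} study geodesics passing near a cusp or through a thin neck. They also point out in \cite{GL2} that for $k\ge3$ an embedded cusp need not induce a metric of the form \eqref{metric}; we consider only metrics of this form.

The autonomous damped system and equation \eqref{HJ} have a literature of their own; see Mar\`o and Sorrentino \cite{MS} and Arnaud, Su and Zavidovique \cite{ASZ}. Closest to Theorem \ref{thm:explicit} is the work of Agrachev \cite{Ag}. He obtains an invariant graph for the autonomous system from a strict curvature bound of the type \eqref{explicit}. The $C^{1,1}$ estimate in Section \ref{sec:dist} adapts an argument of Fathi \cite{Fa}. Solutions of \eqref{front} are travelling waves of speed $N$ for $w_t=w_{xx}+V'(w)$. Their existence is the subject of Hadeler and Rothe \cite{HR}, and those with the larger rate are known as pushed fronts.

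\section{The rescaled geodesic equations}\label{sec:eq}

Choose a collar with coordinates $(r,x)$, $x\in Y$. Completing the square gives
\[
g=D\,dr^2+r^{2k}|dx+\beta\,dr|_r^2,\qquad D=1-2r^{N-1}V+O(r^N).
\]
Here $\beta$ and $|\cdot|_r$ are smooth families of vector fields and metrics on $Y$, and $|\cdot|_0$ is the norm of $h$. Write covectors as $\xi\,dr+\eta$, and put $P=\xi-\eta(\beta)$ and $Q=|\eta|_r^2$. Unit speed geodesics are the trajectories of the Hamiltonian $\frac12(P^2/D+r^{-2k}Q)$ on the level $\frac12$. The following estimate is a variant of one in \cite[Section 6]{GG}.

\begin{lemma}\label{lem:apriori}
There are $r_1,R_0>0$ such that along every $\gamma\in\cG$ the function $r$ increases from $0$ to $r_1$, with $dr/d\tau=1+O(r^{N-1})$ and $|\eta|\le R_0r^N$.
\end{lemma}

\begin{proof}
Let a prime denote $d/d\tau$. We have $r'=P/D$, and the Poisson brackets satisfy $\{P,Q\}=O(Q)$ and $\{Q,D\}=O(r^{N-1}\sqrt Q)$. Where $P=0$ we have $Q=r^{2k}$, hence $P'=k/r+O(1)>0$ for small $r$. So near $Y$ every critical point of $r$ along a geodesic is a strict local minimum. Since $r\to0$ at the start of $\gamma$, such a minimum would be preceded by a local maximum. Thus $r'>0$.

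Next, $Q'=r'\,O(Q+r^{N-1}\sqrt Q)$, so $|d\sqrt Q/dr|\le C(\sqrt Q+r^{N-1})$. As $\sqrt Q\le r^k\to0$, Gronwall's inequality gives $\sqrt Q\le Cr^N$. Finally, $D\,r'^2=1-r^{-2k}Q$.
\end{proof}

In particular the start is reached in finite time, and we take it to be $\tau=0$. As in \cite{GG}, put $\theta=\eta/r^N$. On the part of the energy level where $P>0$,
\begin{equation}\label{xi}
\xi=r^N\theta(\beta)+\sqrt{D\,(1-r^{N-1}|\theta|_r^2)}=:1-r^{N-1}H(r,x,\theta).
\end{equation}
For bounded $\theta$ and small $r\ge0$ the function $H$ is smooth, and at $r=0$ it equals $H_0=\frac12|\theta|^2+V$. With $r$ as the parameter, Hamilton's equations are $dx/dr=-\xi_\eta$ and $d\eta/dr=\xi_x$. In the time $t=\log r$ they become
\begin{equation}\label{system}
\dot x=H_\theta(e^t,x,\theta),\qquad\dot\theta=-H_x(e^t,x,\theta)-N\theta .
\end{equation}
We identify vectors and covectors by $h$ and write $D_t$ for the covariant derivative. Then
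\[
\dot x=\theta+O(e^t),\qquad D_t\theta=-\nabla V-N\theta+O(e^t),
\]
and the error estimates may be differentiated in $(x,\theta)$. Dropping the errors gives the \emph{boundary system}.

We always work in a region $|\theta|\le R$, $t\le t_0$, where $R\ge R_0$ is large and $t_0$ is then chosen sufficiently negative. Solutions cannot leave this region through $|\theta|=R$ in forward time. We decrease $t_0$ whenever necessary.

If $c(t)$ is a curve in $Y$ with bounded velocity, then $(e^t,c(t))$ has length
\begin{equation}\label{length}
\int\bigl(e^t+e^{Nt}L(e^t,c,\dot c)\bigr)dt,\qquad L(0,c,\dot c)=\tfrac12|\dot c|^2-V(c),
\end{equation}
where $L$ is smooth up to $r=0$.

By Lemma \ref{lem:apriori}, $\cG$ is the set of solutions of \eqref{system} on $(-\infty,t_0]$ with $|\theta|\le R_0$. Evaluation at $t_0$ identifies it with a compact subset of $T^*Y$, and this defines its topology.

\begin{proposition}\label{prop:exp}
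Every interior point $q$ near $Y$ equals $\gamma(d(q))$ for some $\gamma\in\cG$, and $\exp_Y$ is continuous and onto. If $g$ is regular, then $\cG$ is homeomorphic to $Y$; moreover, for small $\tau_0$ the map $\exp_Y$ is a homeomorphism and $d(\gamma(\tau))=\tau$ for all $\gamma\in\cG$, $\tau<\tau_0$.
\end{proposition}

\begin{proof}
Near $Y$ we have $r/2\le d\le2r$. For $\eps<r(q)$ there is a shortest geodesic from $q$ to $\{r=\eps\}$, since short competitors stay in a compact part of the collar. Along it, $d=d(q)-\tau+O(\eps)$. A limit of the initial vectors as $\eps\to0$ gives a geodesic on which $d=d(q)-\tau$ for $0\le\tau<d(q)$. Its reverse is the required $\gamma$. This also proves surjectivity.

By \eqref{length} and dominated convergence, the change of parameter $(\gamma,t)\mapsto(\gamma,\tau)$ is a homeomorphism onto its image. So we may replace $\exp_Y$ by the continuous map $(\gamma,t)\mapsto(x(t),t)$ from $\cG\times(-\infty,t_0]$ onto $Y\times(-\infty,t_0]$. This map is proper. If it is injective, it is therefore a homeomorphism, and so is its restriction to $t=t_0$. In that case the only geodesic of $\cG$ through a point is the minimizing one.
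\end{proof}

The next lemma takes the place of a local analysis at the critical points.

\begin{lemma}\label{lem:crit}
Along any solution of \eqref{system} in our region, $\int(|\theta|^2+|\nabla V|^2)\,dt\le C$, with $C$ independent of the solution and of its interval of definition. If $b\in C(Y)$ and $b>c$ on $\Crit$, there are $\delta,C'>0$ such that all these solutions satisfy
\begin{equation}\label{average}
\int_{t'}^t b(x(t''))\,dt''\ge(c+\delta)(t-t')-C'\qquad(t'\le t).
\end{equation}
\end{lemma}

\begin{proof}
Integrate the relations
\[
\tfrac d{dt}H_0=-N|\theta|^2+O(e^t),\qquad
\tfrac d{dt}\langle\theta,\nabla V\rangle\le-\tfrac12|\nabla V|^2+C|\theta|^2+Ce^t .
\]
For the second claim, compactness gives $b\ge c+\delta-C|\nabla V|^2$ on $Y$.
\end{proof}

\section{The distance to the boundary}\label{sec:dist}

Let $u$ be an admissible solution. For every curve $c$ in $Y$, equation \eqref{HJ} gives
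\begin{equation}\label{calib}
e^{Nt}\bigl(\tfrac12|\dot c|^2-V(c)\bigr)=\tfrac d{dt}\bigl(e^{Nt}u(c)\bigr)+\tfrac12e^{Nt}|\dot c-\nabla u(c)|^2 .
\end{equation}
So the flow lines of $\nabla u$ minimize the integral of the left side with fixed endpoints, and hence solve the boundary system. In particular the zero set of $du$ is exactly $\Crit$. The linearization of the boundary system is
\begin{equation}\label{jacobi}
D_t^2J+ND_tJ+\cR J=0,\qquad\cR(x,\theta)=\Hess V+\mathrm{Rm}(\cdot,\theta)\theta ,
\end{equation}
where $\mathrm{Rm}$ is the curvature tensor of $h$. Thus $\cR\le\Hess V+\kappa|\theta|^2$.

\begin{lemma}\label{lem:jac}
Let $u$ be admissible, and let $U_0=\lim\Hess u(x_j)$, where $x_j\to x$ are points at which $\nabla u$ is differentiable. Let $J$ be the matrix solution of \eqref{jacobi} along $\Phi_t(x)$ with $J(0)=\mathrm{Id}$ and $D_tJ(0)=U_0$. Then $\|J(t)\|\le\Lip(\Phi_t)$ and $|D_tJ(t)w|\le C|J(t)w|$ for all $t\in\R$ and $w\in T_xY$.
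\end{lemma}

\begin{proof}
The map $y\mapsto(\Phi_ty,\nabla u(\Phi_ty))$ is the composition of $y\mapsto(y,\nabla u(y))$ with the smooth flow of the boundary system. Differentiating it at $x_j$ gives both estimates there, because $\nabla u$ is Lipschitz. They pass to the limit.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:gen}(b)}
Let $g$ be regular and write $d=r+r^Nv(t,x)$. By \eqref{length} and Proposition \ref{prop:exp}, $v$ is bounded, and every point near $Y$ is an interior point of a geodesic realizing $d$. At such a point $d$ is differentiable, and its differential is the momentum of that geodesic. This momentum depends continuously on the point, again by Proposition \ref{prop:exp}. Hence $v$ is $C^1$, $d_xv=\theta$ along each $\gamma\in\cG$, and \eqref{xi} becomes
\begin{equation}\label{HJt}
v_t+Nv+H(e^t,x,d_xv)=0 .
\end{equation}

Along any curve the increment of $e^{Nt}v$ is at most $\int e^{Nt}L\,dt$, with equality along elements of $\cG$. Let $x(\cdot)$ be the element through $(t,x)$. For small $w\in T_xY$, extended by parallel transport, consider the curves $t'\mapsto\exp_{x(t')}((1-|t'-t|)w)$ in $(Y,h)$. Use them first on $[t-1,t]$ and then on $[t,t+1]$. The first variation formula and Taylor's theorem give the two halves of
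\[
|v(t,\exp_xw)-v(t,x)-\theta(w)|\le C|w|^2 ,
\]
with $C$ independent of $(t,x)$. So the functions $v(t,\cdot)$ are uniformly semiconcave and semiconvex, hence bounded in $C^{1,1}(Y)$.

For $T\ge0$ let $f(t,x)=v(t-T,x)-v(t,x)$. At spatial extrema of $f$, \eqref{HJt} gives $|f_t+Nf|\le Ce^t$. Integrating the resulting inequalities for the maximum and minimum of $e^{Nt}f$ from $-\infty$, we get $|f|\le Ce^t$, uniformly in $T$. Therefore $v=u+O(e^t)$ for some $u\in C^{1,1}(Y)$, and $v(t,\cdot)\to u$ in $C^1$. Integrating \eqref{HJt} over $[t-1,t]$ and letting $t\to-\infty$ yields \eqref{HJ}.

It remains to see that $du(p)=0$ for $p\in\Crit$. Extend $H$ smoothly to $r<0$ and add the equation $\dot r=r$ to \eqref{system}. Then $(r,x,\theta)=(0,p,0)$ is an equilibrium, and $dr$ is a left eigenvector of the linearization with eigenvalue $1$. Consider the unstable manifold belonging to the eigenvalues with positive real part, which exists whether or not the equilibrium is hyperbolic \cite{HPS}. Its tangent space is not annihilated by $dr$, so it contains points with $r>0$. This gives an element of $\cG$ with $(x,\theta)\to(p,0)$ as $t\to-\infty$. Since $\theta=d_xv$ along it, $du(p)=0$. \qed

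\section{Barriers and the exponential map in any dimension}\label{sec:bar}

Given $s<t_0$ and a smooth function on $Y$, solve \eqref{HJt} forward from time $s$, with this initial value, by the method of characteristics. The characteristics are the solutions of \eqref{system} with $\theta=d_xv$. Along them $U=\Hess_xv$ satisfies
\begin{equation}\label{riccati}
D_tU+U^2+NU+\cR(x,\theta)=O(e^t)(1+\|U\|^2).
\end{equation}
The smooth solution continues as long as $U$ is bounded. Indeed, $x(s)\mapsto x(t)$ then remains a local diffeomorphism of $Y$ homotopic to the identity, hence a diffeomorphism. Moreover, if $K$ is large and then $t_0$ is sufficiently negative, \eqref{riccati} prevents the largest eigenvalue of $U$ from rising to $K$ while $U\ge-K$. So only lower bounds for $U$ need proof, and in proving them we may take the right side of \eqref{riccati} to be $O(e^t)$.

\begin{lemma}\label{lem:graph}
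Let $b\in C(Y)$ with $b>-N$ on $\Crit$. Suppose that for every $s<t_0$ there is a smooth solution $v_s$ of \eqref{HJt} on $[s,t_0]\times Y$ with $|d_xv_s|\le R$ and $b-Ce^t\le\Hess_xv_s\le K$, the constants being independent of $s$. Then $g$ is regular.
\end{lemma}

\begin{proof}
Let $(x,\theta)\in\cG$ and $\omega=\theta-d_xv_s(t,x)$. Since the graph of $d_xv_s$ is invariant under \eqref{system},
\[
D_t\omega=-(N+\Hess_xv_s)\,\omega+O(e^t)|\omega| .
\]
By \eqref{average}, $|\omega(t)|\le Ce^{-\delta(t-s)}$. Hence $\theta(t)=\lim_{s\to-\infty}d_xv_s(t,x(t))$. Two elements of $\cG$ through the same point thus have the same momentum, and they coincide.
\end{proof}

\begin{proposition}\label{prop:barrier}
Let $u$ be admissible. Suppose there is a Lipschitz field $B$ of symmetric endomorphisms of $TY$ such that
\begin{enumerate}
\item[(i)] $B\le\Hess u$ almost everywhere;
\item[(ii)] $\nabla_{\nabla u}B+B^2+NB+\cR(x,\nabla u)\le0$ almost everywhere;
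\item[(iii)] $B>-k$ on $\Crit$.
\end{enumerate}
Then every cuspidal metric of order $k$ with these boundary data is regular.
\end{proposition}

\begin{proof}
Fix $s<t_0$ and put $\eps=e^s$. Let $u_\eps$ and $B_\eps$ be obtained by convolving at scale $\eps$ in finitely many charts and patching with a partition of unity. Then $\nabla u_\eps-\nabla u$ and $B_\eps-B$ are $O(\eps)$, while $\Hess u_\eps$ and $\nabla B_\eps$ are uniformly bounded. On bounded functions, multiplication by a Lipschitz function commutes with convolution up to $O(\eps)$. So (i), (ii) and the derivative of \eqref{HJ} give
\begin{gather*}
\Hess u_\eps\ge B_\eps-C\eps,\qquad(N+\Hess u_\eps)\nabla u_\eps+\nabla V=O(\eps),\\
\nabla_{\nabla u}B_\eps+B_\eps^2+NB_\eps+\cR(x,\nabla u)\le C\eps .
\end{gather*}
Let $v_s$ solve \eqref{HJt} with $v_s(s,\cdot)=u_\eps$, and let $b$ be the least eigenvalue of $B$. Note that $\eps\le e^t$ for $t\ge s$.

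Along a characteristic, $\omega=\theta-\nabla u_\eps(x)$ vanishes at time $s$ and satisfies $D_t\omega=-(N+\Hess u_\eps)\omega+O(e^t)$. By (iii) and \eqref{average}, $\omega=O(e^t)$. Thus both $\theta$ and $\dot x$ equal $\nabla u+O(e^t)$. As $\nabla B_\eps$ is bounded, it follows from \eqref{riccati} that $Z=U-B_\eps(x)$ satisfies
\[
D_tZ\ge-Z^2-B_\eps Z-ZB_\eps-NZ-Ce^t .
\]
Let $\zeta\ge0$ be the negative part of the least eigenvalue of $Z$. It is a Lipschitz function of $t$ with $\zeta(s)\le Ce^s$. Testing with an eigenvector gives, almost everywhere,
\[
\dot\zeta\le(\zeta-2b(x)-N)\,\zeta+Ce^t .
\]
Since $2k-N=1$, (iii) and \eqref{average} give $\int_{t'}^t(-2b-N)\le(1-2\delta)(t-t')+C$ for some $\delta>0$. As long as $\zeta\le\delta$, we therefore have
\[
\zeta(t)\le Ce^se^{(1-\delta)(t-s)}+C\int_s^te^{(1-\delta)(t-t')}e^{t'}dt'\le C'e^t .
\]
Choose $t_0$ with $C'e^{t_0}<\delta$. Then this bound persists up to $t_0$, for every $s$. So $U\ge b-Ce^t$, and Lemma \ref{lem:graph} applies.
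\end{proof}

\subsection*{Proof of Theorem \ref{thm:gen}(a)}
Choose $\sigma<\sigma'<N/2$. Let $U_1,U_2$ be two limits at $x$ as in Lemma \ref{lem:jac}, with Jacobi matrices $J_1,J_2$. These matrices and their derivatives are $O(e^{\sigma'|t|})$ as $t\to-\infty$. The Wronskian $e^{Nt}(J_1^*D_tJ_2-(D_tJ_1)^*J_2)$ is constant and tends to zero, so $U_1=U_2$. Hence $\Hess u$ extends continuously to $Y$, and $u\in C^2$. Along the flow, $U=\Hess u$ solves \eqref{riccati} with right side zero.

The integral $G=\int_{-\infty}^0e^{Nt}(d\Phi_t)^*d\Phi_t\,dt$ converges uniformly and is positive definite. For $J=d\Phi_t\,w$ we have $e^{Nt}\langle GJ,J\rangle=\int_{-\infty}^te^{Nt'}|J|^2dt'$, whence $D_tG+UG+GU+NG=\mathrm{Id}$. For small $\eps>0$, the field $B_0=U-\eps G$ therefore satisfies
\[
D_tB_0+B_0^2+NB_0+\cR=-\eps\,\mathrm{Id}+\eps^2G^2<0 .
\]
On $\Crit$ we have $d\Phi_t=e^{tU}$, so $U\ge-\sigma$ there. Thus $B_0$ satisfies (i)--(iii) strictly, but it may be merely continuous. Approximate it uniformly by a smooth field $B_1$, and let $B(x)$ be the mean of the parallel transports of $B_1(\Phi_tx)$ over $0\le t\le T$. Then $B$ is $C^1$, and $D_tB$ is a difference quotient of $B_1$ along the flow. If $T$ is small and then $B_1$ is close to $B_0$, the pair $(B,D_tB)$ is uniformly close to $(B_0,D_tB_0)$. Proposition \ref{prop:barrier} now applies. \qed

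\subsection*{Proof of Theorem \ref{thm:explicit}}
Condition \eqref{explicit} says that $\Hess V+2\kappa(\max V-V)\le N^2/4$. Let $v_s$ solve \eqref{HJt} with $v_s(s,\cdot)=0$. Along characteristics $\frac d{dt}H_0\le Ce^t$, so $|\theta|^2\le2(\max V-V)+Ce^t$ and $\cR\le N^2/4+Ce^t$. Hence $Z=U+N/2$ is initially positive and satisfies $D_tZ\ge-Z^2-Ce^t$. If $4Ce^{t_0}<1$, comparison gives $Z\ge-2Ce^t$ up to $t_0$. Apply Lemma \ref{lem:graph} with $b=-N/2$.

For the second claim, let $w$ be a unit eigenvector of $\Hess V$ at $p\in\Crit$ with eigenvalue $\lambda>N^2/4$. If $g$ were regular, Theorem \ref{thm:gen}(b) and Lemma \ref{lem:jac} would give a bounded symmetric solution $U=\dot JJ^{-1}$ of $\dot U+U^2+NU+\Hess V(p)=0$ on $\R$. But $\frac d{dt}\langle Uw,w\rangle\le N^2/4-\lambda<0$, which contradicts boundedness. \qed

\section{The exponential map in the case of surfaces}\label{sec:surf}

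Now $Y$ is a circle, and primes denote derivatives in the arc length $x$. For an arc $I$, let $x_I^-$ be the endpoint where $V$ is larger and $x_I^+$ the other one.

\begin{lemma}\label{lem:fronts}
An admissible solution $u$ exists if and only if every arc carries a front. In that case put $p=u'$.
\begin{enumerate}
\item[(a)] The front on $I$ solves $\dot\vp=p(\vp)$ and runs from $x_I^-$ to $x_I^+$.
\item[(b)] On $I$, the function $p'$ has a limit $\ge0$ at $x_I^-$ and a limit $-\ell_I\le0$ at $x_I^+$. Both are roots of $\lambda^2+N\lambda+V''=0$ at the respective point.
\item[(c)] For each $\eps>0$ we have $p'\ge-\eps$ on all but finitely many arcs.
\item[(d)] $\sigma=\max_I\ell_I$, and $\sigma=0$ if there are no arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is admissible, the non-constant flow lines of $p$ are fronts. They run from $x_I^-$ to $x_I^+$, because $u$ increases along them and $V=-Nu$ on $\Crit$. On each arc $p$ is smooth, and
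\begin{equation}\label{p}
pp'+Np+V'=0,\qquad pp''+p'^2+Np'+V''=0 .
\end{equation}
Conversely, given fronts, define $p$ by $p(\vp)=\dot\vp$ on the arcs and by $p=0$ on $\Crit$. Then \eqref{p} holds on the arcs, so $U=p'(\vp)$ solves $\dot U=-U^2-NU-V''(\vp)$ on all of $\R$. Large solutions of this equation blow up in one time direction, so $|p'|$ is bounded in terms of $N$ and $\max|V''|$. Also $p\to0$ at the ends of each arc, since they are not reached in finite time. Hence $p$ is Lipschitz on $Y$. The function $u=-(V+p^2/2)/N$ has derivative $p$ and is admissible. By uniqueness of $u$, this also proves (a).

For large $t$, the function $U$ can cross a level which is not a root of the limiting polynomial in one direction only. So it converges, and its limit must be a root. The same holds as $t\to-\infty$. The signs in (b) follow from $U=\frac d{dt}\log|p(\vp)|$.

By Rolle's theorem $|V''|\le C|I|$ on $I$. So for small $\eps$ and sufficiently short $I$ we have $\dot U>0$ whenever $U=-\eps$. Together with (b), this gives (c). In particular the maximum $\ell$ in (d) exists.

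Finally, $\Phi_{-t}$ is the identity on $\Crit$, and on the arcs its derivative is $\exp(-\int_{-t}^0p'(\Phi_{t'}x)\,dt')$. Letting $x\to x_I^+$ gives $\sigma\ge\ell_I$. By (b) and (c), the part of the arcs where $p'\le-\ell-\eps$ is compact, so flow lines spend a uniformly bounded time in it. Thus $\sigma\le\ell+\eps$ for every $\eps>0$.
\end{proof}

Part (c) of Theorem \ref{thm:surf} is contained in Theorem \ref{thm:gen}(b). We prove the other two parts.

\subsection*{Proof of Theorem \ref{thm:surf}(a)}
We construct a barrier for Proposition \ref{prop:barrier}. Let $F$ be the finite set of points $x_I^+$ with $\ell_I>N/4$. At such a point $V''=\ell_I(N-\ell_I)>0$, because $\ell_I<k<N$. So it is a non-degenerate minimum, and two arcs end there. Their rates $\ell_\pm$ equal $\ell_I$ or $N-\ell_I>k-1$, so both exceed $N/4$.

\smallskip\noindent\emph{Step 1: $p'$ is locally Lipschitz on $Y\setminus F$.}
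Differentiating \eqref{p} gives $\frac d{dt}(e^{Nt}p^3p'')=-e^{Nt}p^3V'''$ along a front. Since $pp''$ is bounded, we may integrate from $-\infty$ and obtain
\[
|p''(\vp(t))|\le\max|V'''|\int_{-\infty}^t\exp\Bigl(-\int_{t'}^t\bigl(N+3p'(\vp)\bigr)\Bigr)dt' .
\]
This is uniformly bounded on the arcs where $p'\ge-N/4$. On each of the finitely many other arcs it is bounded when $t$ is bounded above, and for all $t$ if $\ell_I\le N/4$. So $p''$ is bounded on the union of the arcs outside any neighborhood of $F$.

On $\Crit\setminus F$ we have $V''\le3N^2/16$, since a critical point with $V''>0$ is some $x_I^+$. So on this set the root $-N/2+\sqrt{N^2/4-V''}$ is the restriction of a smooth function $\lambda$ on $Y$. By Lemma \ref{lem:fronts}(b), $p'-\lambda\to0$ at every end of an arc which is not in $F$. Extended by zero to $\Crit\setminus F$, the function $p'-\lambda$ is therefore locally Lipschitz on $Y\setminus F$. At almost every point of $\Crit$, both $\lambda$ and the derivative of $p$ vanish. So the extension is indeed $p'-\lambda$, which proves the claim. Note that $p'\ge-N/4$ on $\Crit\setminus F$, and that \eqref{p} holds almost everywhere on $Y$.

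\smallskip\noindent\emph{Step 2: modification near $F$.}
Center the coordinate $x$ at a point of $F$, and let $\ell=\max(N/2,\ell_+,\ell_-)$. Then $\ell<k$ and $\ell^2-N\ell+V''(0)\le0$. For large $\Lambda$ put
\[
B=\min\bigl(p',\,-\ell+\Lambda|x|\bigr)\quad(x\ne0),\qquad B(0)=-\ell .
\]
This differs from $p'$ only where $|x|\le C/\Lambda$. Do this at each point of $F$, and set $B=p'$ elsewhere. Conditions (i) and (iii) are clear.

We check that $B$ is Lipschitz on each side of $0$. If $\ell_\pm<\ell$, then $B=-\ell+\Lambda|x|$ close to $0$ on that side. If $\ell_\pm=\ell$, then $Z=p'+\ell$ tends to zero along the front and satisfies
\[
\dot Z=pp''=-Z^2+(2\ell-N)Z+O(|x|).
\]
So $\dot Z\le C|x|$ wherever $Z\le0$. Integrating forward up to the next zero of $Z$, or to $+\infty$, and using the exponential decay of $|x|$, we get $Z\ge-C|x|$. Hence $B\to-\ell$ as $x\to0$. Where $B=p'$ we also have $Z\le\Lambda|x|$, so $pp''=O(|x|)$, and $p''$ is bounded there. Thus $B$ is Lipschitz.

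Condition (ii) holds with equality almost everywhere on $\{B=p'\}$. On $\{B<p'\}$ put $y=\Lambda|x|$. As $\Lambda\to\infty$, we have there $y\le\ell-\ell_\pm+o(1)$ and $pB'=-(\ell_\pm+o(1))y$. Therefore
\begin{align*}
pB'+B^2+NB+V''&\le y\,\bigl(y+N-2\ell-\ell_\pm+o(1)\bigr)\\
&\le y\,\bigl(N-\ell-2\ell_\pm+o(1)\bigr).
\end{align*}
This is non-positive for large $\Lambda$, since $\ell\ge N/2$ and $\ell_\pm>N/4$. \qed

\subsection*{Proof of Theorem \ref{thm:surf}(b)}
\emph{A metric which is not regular.}
Choose an arc with $\ell_I\ge k$, let $\vp$ be its front, and put $q=x_I^+$. Normalize $V(q)=0$, so that $u(q)=0$. Take a smooth function $W\ge\dist(\cdot,q)^2$ with $W(q)=0$, and let
\begin{equation}\label{gW}
g=(1-2r^{N-1}V-2r^NW)\,dr^2+r^{2k}h .
\end{equation}
The line $x=q$ is a geodesic with arc length $\tau=r$. By Proposition \ref{prop:exp} it suffices to show that none of its short initial segments minimizes.

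Fix $t_1\ll0$. For $T>0$ let $c(t)=\vp(t-t_1+T)$ for $t\le t_1$, and let $c$ run from $\vp(T)$ to $q$ along a shortest path, at constant speed, during $[t_1,t_1+1]$. Put
\[
f(T)=\int_{-\infty}^Te^{2kt}\dist(\vp(t),q)^2\,dt .
\]
By the inequality $\sqrt{1+2y}\le1+y$ and by \eqref{calib}, the length of $(e^t,c(t))$ minus $e^{t_1+1}$ is at most
\[
\int_{-\infty}^{t_1+1}e^{Nt}\bigl(\tfrac12\dot c^2-V-e^tW\bigr)dt\le e^{-2kT}\bigl(Ce^{Nt_1}f'(T)-e^{2kt_1}f(T)\bigr).
\]
Since $\dist(\vp(t),q)=e^{-(\ell_I+o(1))t}$ and $\ell_I\ge k$, the function $f$ grows subexponentially. So $\liminf_{T\to\infty}f'/f=0$, and the right side is negative for a suitable $T$.

\smallskip\noindent\emph{A regular metric.}
Normalize $\max V<0$, and let
\[
g=(1-2r^{N-1}V)(dr^2+r^{2k}h).
\]
Now $\xi=\sqrt{1-2e^{(N-1)t}H_0}$, and \eqref{system} reads
\[
\dot x=\theta/\xi,\qquad\dot\theta=-V'/\xi-N\theta .
\]
Consider an element of $\cG$. We have $\dot H_0=-N\theta^2$, and $\liminf_{t\to-\infty}|\theta|=0$ by Lemma \ref{lem:crit}. So $H_0\le\max V<0$, and $1\le\xi\le2$. The bounded function $w=-H_0/N-u(x)=(p^2-\theta^2)/(2N)$ satisfies
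\[
\xi\dot w=\xi\theta^2-p\theta\ge\tfrac12(\theta^2-p^2)=-Nw .
\]
If $w$ were negative somewhere, it would be unbounded in backward time. Hence $|\theta|\le|p(x)|$.

It follows that a geodesic which meets $\Crit$ has $\theta=0$ there, and is a line $x=\mathrm{const}$. Any other geodesic stays in a single arc $I$, which we orient so that $V'<0$. Then $e^{Nt}\theta$ is increasing, so $\theta>0$. As $t\to-\infty$ we have $x\to x_I^-$ by Lemma \ref{lem:crit}, and therefore $\theta\to0$. With $x$ as the parameter,
\[
\frac{dt}{dx}=\frac\xi\theta,\qquad\frac d{dx}\frac{\theta^2}2=-V'-N\xi\theta .
\]
In our region $\xi/\theta$ is strictly decreasing in $\theta$, while $\xi\theta$ is strictly increasing in $\theta$ and in $t$.

Suppose two of these geodesics meet at $x_0$, so that $t_1=t_2$ and, say, $\theta_1>\theta_2$ there. Just to the left of $x_0$ we then have $t_1>t_2$ and $\theta_1>\theta_2$. Let $(x_1,x_0)\subset I$ be the maximal interval on which both inequalities hold. On it $\theta_1^2-\theta_2^2$ is decreasing, hence bounded below by its positive value at $x_0$. So $x_1\ne x_I^-$, and at $x_1$ we must have $t_1=t_2$ and $\theta_1>\theta_2$. Then $t_1<t_2$ just to the right of $x_1$, a contradiction. Thus $g$ is regular. \qed

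\section{Examples}\label{sec:ex}

\subsection*{All three cases occur for surfaces}
On $\R/2\pi\Z$ take
\[
V=-N\ell\cos x-\tfrac12\ell^2\sin^2x,\qquad\ell>0 .
\]
Then $u=\ell\cos x$ solves \eqref{HJ}, and $V'=\ell\sin x\,(N-\ell\cos x)$. So $\sigma=\ell$ for $\ell\le N$, and $\sigma=\infty$ for $\ell>N$. For $\ell<N$ the function $S$ is Morse.

If $k-\frac12<\ell<k$, all metrics with these data are regular, although $S''(\pi/2)>a_k$. If $k\le\ell\le N$, regularity depends on the higher order terms. Both $\ell=k-1$ and $\ell=k$ give the resonant value $S''=2$ at the minimum; the first falls under case (a) of Theorem \ref{thm:surf} and the second under case (b).

\subsection*{The role of curvature}
The remaining examples contain the following surface $\Sigma$. For $y\in\R/2\pi\Z$, represented in $[-\pi,\pi]$, and $0<\alpha\le1/(2N)$, put
\[
a(y)=-\alpha\cos y,\qquad V_1=-Na-\tfrac12a'^2 .
\]
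Then $|V_1''|\le(N+1)\alpha\le1$. Give $\Sigma$ the metric $(1-2r^{N-1}V_1)dr^2+r^{2k}dy^2$. Along its geodesics from the boundary, $\omega=\theta-a'(y)$ is bounded and solves $\dot\omega=-(N+a'')\omega+O(e^t)$. Hence
\begin{equation}\label{ydot}
\dot y=a'(y)+O(e^t).
\end{equation}
For each $t_1\ll0$, Proposition \ref{prop:exp} provides such a geodesic $\gamma_{t_1}$ with $y(t_1)=1$. It satisfies $|y|\le1$ for $t\le t_1$. As $t_1\to-\infty$, the functions $y(t_1+\cdot)$ converge to the flow line $\bar y$ of $a'$ with $\bar y(0)=1$.

Now add a variable $x\in\R/2\pi\Z$, and let $g=(1-2r^{N-1}V)dr^2+r^{2k}h$ with
\[
h=\eps^2dx^2+\bigl(1-\Lambda\eps^2(1-\cos x)\bigr)^2dy^2,\qquad V=V_1(y)+\eps^3(1-\cos x).
\]
The surface $\Sigma=\{x=0\}$ is totally geodesic, and $h$ has curvature $\Lambda$ along $x=0$. The normal Jacobi equation along $\gamma_{t_1}$, shifted by $t_1$, converges to $\ddot J+N\dot J+(\Lambda a'(\bar y)^2+\eps)J=0$. For large $\Lambda$ this has a non-trivial solution with two zeros. So there are conjugate points arbitrarily near the boundary, and $g$ is not regular by Proposition \ref{prop:exp}. Yet $S$ is Morse, and $\|\Hess S\|$ is as small as we please if we choose first $\alpha$, then $\Lambda$, then $\eps$.

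\subsection*{Proof of Theorem \ref{thm:gen}(c)}
It suffices to treat $0<\nu<\frac12$ and $\dim Y=3$, since we may multiply $Y$ by a flat torus. The boundary system will have a saddle connection along which neighboring trajectories only just avoid focusing. A higher order term of the metric will push geodesics off this connection into a region where they do focus.

\smallskip\noindent\emph{Step 1: the boundary data.}
Choose $L_0\ge2\pi$ large and a smooth even function $\psi$ on $\R/L_0\Z$ with
\[
\psi(z)=z^2/2\ \text{ for }|z|\le2,\qquad\psi>0\ \text{ for }z\ne0,\qquad-\tfrac1{3N}\le\psi''\le1 .
\]
Choose smooth even functions $\chi_1(y),\chi_2(y),\chi_3(z)$ with values in $[0,1]$ as follows. The function $\chi_1$ is non-increasing in $|y|$, equals $1$ for $|y|\le1$ and vanishes for $|y|\ge2$. The function $\chi_2$ is supported in $|y|\ge\pi-\delta$, with $\chi_2(\pi)=1$. The function $\chi_3$ vanishes exactly for $|z|\le1$. Put
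\begin{gather*}
b=-\nu(1-\chi_1),\qquad P_0=a'b'+b^2,\qquad E=\chi_1-3N(1-\chi_1),\\
A(y,z)=N^2/4-P_0(y)-\iota\,\chi_1(y)\psi(z)+\iota\,\chi_2(y)\chi_3(z).
\end{gather*}
Thus $P_0\le\nu^2$, with $P_0=0$ for $|y|\le1$ and $P_0=\nu^2$ for $|y|\ge2$. With $x\in\R/2\pi\Z$, define
\begin{gather*}
h=dy^2+\eps^2(dz^2+dx^2),\qquad V=V_1(y)+\eps^2G,\\
G=A(y,z)(1-\cos x)+E(y)\psi(z).
\end{gather*}
The small constants $\iota\in(0,\nu^2]$, $\delta$ and $\eps$ are chosen in this order. In Steps 1 and 2 the constants $c,C,K$ do not depend on $\delta$ or $\eps$.

Consider $\Hess V$ in the orthonormal coordinate frame. Its $(y,z)$-block is at most $\frac54$, since $V_1''\le1$ and $E\psi''\le1$. Its $xx$-entry is $A\cos x$, where $A\ge\frac74$. The remaining entries, $\eps A_y\sin x$ and $A_z\sin x$, are $O(\iota)|\sin x|$. As $\sin^2x\le2(1-\cos x)$, we obtain
\begin{equation}\label{hessV}
\Hess V\le A(y,z)-\tfrac18(1-\cos x).
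\end{equation}

\smallskip\noindent\emph{Step 2: $\sigma\le N/2+\nu$.}
Solve $v_t+Nv+H_0(dv)=0$ for $t\ge0$ with $v(0,\cdot)=a$. Let $\mu$ be the least eigenvalue of $\Hess v+N/2$ along a characteristic, so that $\mu(0)\ge1$. We claim that $\mu\ge-\nu$ at all times. By the continuity argument of Section \ref{sec:bar}, we may assume $\|\Hess v\|\le K$ in proving this.

Write $w=(z,x)$, and let $|w|$ be its distance to $0$ in these coordinates. Since $v$ is even in $w$, we have $|\dot w|\le K|w|$. Put $\omega=\dot y-a'(y)$, so that $\omega(0)=0$. The equation of motion, the Riccati equation and \eqref{hessV} give
\begin{gather}
\dot\omega=-(N+a'')\omega-\eps^2G_y,\label{omega}\\
\dot\mu\ge-\mu^2+P_0+\iota\chi_1\psi+\tfrac18(1-\cos x)-\iota\chi_2\chi_3 .\label{mu}
\end{gather}
For small $\eps$, \eqref{omega} shows that the zone $1\le|y|\le2$ is crossed at most once, in bounded time, with $|y|$ increasing. If $w\equiv0$, then $\omega\equiv0$ and $\frac d{dt}b(y)=P_0-b^2$, so $\mu\ge b\ge-\nu$. Otherwise $w$ never vanishes, and we follow the characteristic through three zones. Put $m(\rho)=1/\log(3L_0/\rho)$.

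In the zone $|y|\le1$ we have $\omega=0$ and $\dot\mu\ge-\mu^2+c|w|^2$. Here $\ddot w+N\dot w+G_w=0$ is an autonomous system with a hyperbolic sink at the origin. So there is $\rho_0>0$ such that a stay of duration $T$ in $\{|w|\le\rho_0\}$ ends with $|w|\le Ce^{-cT}$. We have $\mu\ge c$ at time zero, and also whenever $|w|\ge\rho_0$, since then $|w|\ge e^{-K}\rho_0$ during the preceding unit of time. Integrating $\dot\mu\ge-\mu^2$ from the last such moment gives $\mu\ge c\,m(|w|)$ in this zone.

In the zone $1\le|y|\le2$, let $\rho$ be the first value of $|w|$. Throughout the zone $|w|\le C\rho$, so $|\omega|\le C\eps^2\rho^2$ by \eqref{omega}. Hence
\[
\tfrac d{dt}(\mu-b)\ge-(\mu+b)(\mu-b)-C\eps^2\rho^2 .
\]
As $\rho^2\le Cm(\rho)$, we get $\mu-b\ge c\,m(\rho)$ in this zone when $\eps$ is small.

In the zone $|y|\ge2$, \eqref{mu} preserves the inequality $\mu\ge0$. This disposes of characteristics which begin there. The others enter with $\mu+\nu\ge c\,m(\rho)$. Outside $\Omega=\{|y|\ge\pi-\delta,\ |z|\ge1\}$ we have $\dot\mu\ge\nu^2-\mu^2$. So, unless $\Omega$ is reached first, $\mu$ stays above $-\nu$ and becomes non-negative within time $C+\nu^{-1}\log\log(3L_0/\rho)$. But reaching $\Omega$ takes time at least
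\[
\max\bigl(c\log(1/\delta),\ K^{-1}\log(1/\rho)\bigr)-C .
\]
For small $\delta$ this is the longer time, for every $\rho$. The claim follows.

So $v$ is smooth for all $t\ge0$, with bounded Hessian. By the maximum principle, $v$ is bounded and $|v(t+T,\cdot)-v(t,\cdot)|\le Ce^{-Nt}$. Its limit is a $C^{1,1}$ solution $u$ of \eqref{HJ} with $\Hess u\ge-N/2-\nu$. Since $\nabla V=-(N+\Hess u)\nabla u$ almost everywhere, we have $|\nabla u|\le C|\nabla V|$. Thus $u$ is admissible, and the Hessian bound gives $\sigma\le N/2+\nu$.

\smallskip\noindent\emph{Step 3: a metric which is not regular.}
From now on the data are fixed. Let $\chi_4(y)\ge0$ be a non-zero bump function supported in $(2,3)$. Take the metric \eqref{gW} with $W=-\eps^2\chi_4(y)\psi'(z)$. The hypersurface $x=0$ is totally geodesic, and so is $\Sigma=\{w=0\}$ in the region $|y|<2$. Follow $\gamma_{t_1}$ until $y=2$, and continue it as a geodesic of $g$. Since $G_y=0$ wherever $w=0$, and wherever $x=0$ and $|y|\ge2$, equation \eqref{ydot} remains valid. In particular the geodesic stays in $|y|\ge2$.

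Put $\vartheta=\eps^{-2}\theta_z$. While $|y|\ge2$ and $|z|\le2$, equations \eqref{xi} and \eqref{system} give
\[
\dot z=(1+O(e^t))\vartheta,\qquad\dot\vartheta=-N\vartheta+(1+O(e^t))\bigl(3Nz+e^t\chi_4(y)\bigr).
\]
Thus $z,\vartheta\ge0$, and $f=\vartheta+(N+2)z$ satisfies
\[
\tfrac32f+\tfrac12e^t\chi_4\le\dot f\le C(f+e^t\chi_4).
\]
After the support of $\chi_4$ has been crossed, $f\ge c\,e^{t_1}e^{3(t-t_1)/2}$. As $\vartheta$ is bounded, $z$ reaches $1$ at a time $t_2\le t_1/3+C$. When $t_1\to-\infty$, we have $t_2\to-\infty$, and the upper bound for $\dot f$ gives $t_2-t_1\to\infty$. Along a subsequence, the geodesics shifted by $t_2$ therefore converge to a boundary trajectory with $y\equiv\pi$, $z(0)=1$ and $\dot z(0)\ge0$. Since $\ddot z+N\dot z=3Nz$ near time zero, it has $z>1$ for small positive times.

Consider the Jacobi field in the $x$-direction which vanishes at $t'=t_1-e^{-t_1}$. Write it as a solution $(J,\Pi)$ of the linearization of \eqref{system},
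\[
\dot J=(1+O(e^t))\Pi,\qquad\dot\Pi=-N\Pi-(1+O(e^t))A(y,z)J .
\]
Until its next zero, $Z=\Pi/J+N/2$ satisfies
\[
\dot Z=N^2/4-A-Z^2+O(e^t)(1+Z^2).
\]
For $t\le t_2$ we have $N^2/4-A=P_0(y)$. On $(t',t_1]$ this gives $\dot Z\le-\frac12Z^2+Ce^t$, so $Z(t_1)\le2/(t_1-t')+Ce^{t_1}\le C'e^{t_1}$. On $[t_1,t_2]$, by \eqref{ydot}, the function $\zeta=Z-b(y)$ satisfies $\dot\zeta\le2\nu\zeta+Ce^t$ wherever it is positive. As $2\nu<1$, either $J$ has a second zero by time $t_2$, or $Z(t_2)\le-\nu+Ce^{t_2}$.

Along the limiting trajectory the equation is $\dot Z=\nu^2-\iota\chi_3(z)-Z^2$. Its solution with $Z(0)=-\nu$ drops below $-\nu$, and then tends to $-\infty$ in finite time. This corresponds to a simple zero of a solution of the linear equation. By comparison and continuous dependence, $J$ has a second zero before time $t_2+C$ in either case, for all sufficiently negative $t_1$ in the subsequence. So geodesics from the boundary have conjugate points arbitrarily close to $Y$. By Proposition \ref{prop:exp}, $g$ is not regular. \qed

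\end{document}
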